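\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hG}{\widehat{G}}

\title{\bf Hyper-Regular High Dimensional Expanders of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(d_0,\ldots,d_{n-1})$-regular if every clique with $i\le n$ vertices has exactly $d_{i-1}$ common neighbors. Friedgut and Iluz constructed infinite families of such graphs whose clique complexes are one-sided $\lambda$-high dimensional expanders. Their degrees are doubly exponential in $n$. We construct families with $d_{n-m}\le m\,q^{m^4}$ for all $m$, where $q=O(\lambda^{-2})$ does not depend on $n$. For simplicial complexes that need not be clique complexes we obtain $d_{n-m}\le m\,q^{m^3}$. We prove that the order $m^3$ of the exponent is optimal among coset complexes of algebra groups over $\F_q$, and that $m^4$ is optimal there under a linear form of the clique condition. We also construct hyper-regular two-sided expanders in every dimension whose degree is polynomial in $1/\lambda$.
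\end{abstract}

\section{Introduction}

Call a graph $(d_0,\ldots,d_{n-1})$-regular, where $d_{n-1}>0$, if for $1\le i\le n$ each of its cliques with $i$ vertices has exactly $d_{i-1}$ common neighbors. A graph with this property for some sequence of degrees is a hyper-regular graph (HRG).

\begin{example}
The complete $(n+1)$-partite graph with parts of size $q$ is $(nq,(n-1)q,\ldots,q)$-regular. Its clique complex is a perfect one-sided expander, but its size is determined by its degrees.
\end{example}

The difficulty is to fix the degrees and let the number of vertices grow, while the graph and all its links remain expanders. The outcome is a high dimensional expander (HDX) on which the random walks in the links need no weights. Friedgut and Iluz \cite{FI} proved that such families exist in every dimension, answering a question of Dinur. The subject of this paper is how small the degrees can be.

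\paragraph*{Previous work}
\begin{enumerate}
\item Chapman, Linial and Peled \cite{CLP} constructed $(a,b)$-regular graphs that expand locally and globally. Conder, Lubotzky, Schillewaert and Thilmany \cite{CLST} obtained longer degree sequences from Coxeter groups. Their examples of arbitrary length have one level of disconnected links.
\item Bounded degree HDX come from buildings \cite{LSV} and from the coset complexes of Kaufman and Oppenheim \cite{KO}, with variants in \cite{OP,GV}. In the examples of type $\tilde A_n$ over $\F_q$ a vertex lies in $q^{\mathrm{poly}(n)}$ faces ($q^{\Theta(n^2)}$ for buildings), but in general these complexes are not hyper-regular.
\item Friedgut and Iluz \cite{FI} take a partite product of $(n+1)!$ relabeled copies of a complex from \cite{KO}. For a prime power $q>(n-1)^2$ this gives
\[
d_0=n\,q^{(n+1)!\,(n+1)(n+2)(n+3)/12},\qquad d_{n-1}=q^{2(n+1)!}.
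\]
They save a factor of two in the exponent in general, and more in some small dimensions.
\item Dikstein and Hopkins \cite[Section 9.2]{DH} prove a super-exponential lower bound on the degree of hyper-regular HDX. They point out the gap between it and the $\exp(\exp(n))$ of \cite{FI}, which is the best known upper bound beyond the trickling-down threshold. We know of no later improvement.
\item The two-sided HDX of bounded degree that we know of are derived from low skeleta of complexes of dimension at least about $1/\lambda$, as in \cite{DK}, and have degree $\exp(\mathrm{poly}(1/\lambda))$. This includes the hyper-regular two-dimensional complexes of Ben Yaacov, Dikstein and Maor \cite{BDM}.
\end{enumerate}

\paragraph*{Main results}
For $r\in\{4,5\}$ and $m\ge1$ put
\[
e_r(m)=\sum_{j=0}^{r-1}(m-1)(m-2)\cdots(m-j)\ \le\ m^{r-1},
\]
where the term $j=0$ is $1$. (The sum counts words without repetitions of length less than $r$ over $m-1$ symbols. Pad them with one more symbol to get the inequality.)

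\begin{theorem}\label{thm:main}
Let $n\ge2$, let $q\ge5$ be a prime power, and let $\lambda=1/(\sqrt q-1)$.
\begin{enumerate}
\item There is an infinite family of $(n+1)$-partite $(d_0,\ldots,d_{n-1})$-regular graphs whose clique complexes are $n$-dimensional one-sided $\lambda$-HDX, with
\[
d_{n-m}=m\,q^{e_5(m)}\le m\,q^{m^4}\qquad(1\le m\le n).
\]
\item There is an infinite family of $(n+1)$-partite $(d_0,\ldots,d_{n-1})$-regular simplicial complexes that are $n$-dimensional one-sided $\lambda$-HDX, with
\[
d_{n-m}=m\,q^{e_4(m)}\le m\,q^{m^3}\qquad(1\le m\le n).
\]
\end{enumerate}
\end{theorem}

Any prescribed expansion $\lambda\in(0,1)$ is achieved with some $q\le 8/\lambda^2$. Thus one exponential is removed from the bound of \cite{FI}. Moreover, neither $q$ nor $d_{n-m}$ depends on $n$. Read from the end, the degrees of our graphs are
\[
q,\quad 2q^2,\quad 3q^5,\quad 4q^{16},\quad 5q^{65},\quad 6q^{206},\ \ldots
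\]
in every dimension. For comparison, the best $4$-dimensional expanders in \cite{FI} are $(4q^{35},3q^{14},2q^7,q^4)$-regular. The last degree $d_{n-1}=q$ is asymptotically optimal among all $(n+1)$-partite hyper-regular HDX (Proposition \ref{prop:last}).

The second construction has two-sided expansion.

\begin{theorem}\label{thm:two}
Let $n\ge2$, let $q\ge\max\{2n,9\}$ be a prime power, and let $\lambda=1/(\sqrt{q/2}-1)$. There is an infinite family of $(d_0,\ldots,d_{n-1})$-regular graphs with $d_0\le q^{4^{n+1}}$, such that the $n$-skeleta of their clique complexes are two-sided $\lambda$-HDX.
\end{theorem}

So in each fixed dimension, two-sided $\lambda$-HDX exist with degree polynomial in $1/\lambda$. To our knowledge this is new even for $n=2$ and without the requirement of regularity.

One might hope to go further, and to match the $q^{O(n^2)}$ faces per vertex of the irregular examples. We show that this is impossible for \emph{algebra systems}: coset complexes in which each vertex stabilizer is $1+A_i$ for a nilpotent $\F_q$-algebra $A_i$. This class contains the elementary matrix complexes of \cite{KO} and their symmetrizations in \cite{FI}. These also satisfy a linear form (L) of the clique condition. Both notions are defined in Section \ref{sec:lower}.

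\begin{theorem}\label{thm:lower}
Let $X$ be the $n$-dimensional coset complex of an algebra system over $\F_q$. Assume that $X$ is strongly gallery connected and $(d_0,\ldots,d_{n-1})$-regular, and that it has more than $\Delta^{n+1}$ top faces, where $\Delta$ is the number of top faces through a vertex. Then for $2\le m\le n$,
\[
d_{n-m}\ge m\,q^{m^3/12},\qquad\text{and}\qquad d_{n-m}\ge m\,q^{(m-1)^4/48}\quad\text{if (L) holds.}
\]
Conversely, for $q\ge5$ there are infinite families of algebra systems giving hyper-regular one-sided $1/(\sqrt q-1)$-HDX with $d_{n-m}\le m\,q^{20m^3}$. There are also such families that are clique complexes, satisfy (L), and have $d_{n-m}\le m\,q^{30m^4}$.
\end{theorem}

For fixed $\lambda$, the least possible $\log d_0$ in this class is therefore $\Theta(n^3)$, and it is $\Theta(n^4)$ under (L). The lower bound is in terms of $q$ rather than $\lambda$, and we do not prove it for arbitrary complexes.

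The idea behind Theorem \ref{thm:main} is as follows. In a coset complex of type $\tilde A_n$, every proper cyclic interval of colors contributes a root subgroup, and the other sets of colors contribute nothing. This causes the irregularity. Symmetrization balances the count by adding root subgroups for all the other sets, and there are exponentially many of them. We subtract instead. We add subgroups only for the sets of at most five colors, and for each longer interval we impose one central relation among them, which cancels the contribution of that interval.

\paragraph*{Organization}
Section \ref{sec:sgs} collects the facts we need about coset complexes. Section \ref{sec:method} shows which central relations can be imposed without damaging the complex. Section \ref{sec:constructions} contains the two constructions, and Section \ref{sec:lower} the lower bounds.

\subsection{Complexes and expansion}

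All complexes are finite. A pure $n$-dimensional complex is $(d_0,\ldots,d_{n-1})$-regular, or hyper-regular, if each $i$-dimensional face lies in exactly $d_i$ faces of dimension $i+1$. The link of a face $\sigma$ consists of the sets $\sigma'\setminus\sigma$ for faces $\sigma'\supseteq\sigma$. The link of the empty face is the whole complex. A complex is \emph{strongly gallery connected} if all its links of positive dimension are connected.

In a hyper-regular complex the usual edge weights in each link are uniform. So by the eigenvalues of a link we mean those of the simple random walk on its $1$-skeleton. The \emph{nontrivial} ones are those that remain after removing one copy of $1$.

\begin{definition}
A hyper-regular complex is a one-sided $\lambda$-HDX if the nontrivial eigenvalues of all its links of positive dimension are at most $\lambda$. It is a two-sided $\lambda$-HDX if they lie in $[-\lambda,\lambda]$.
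\end{definition}

We use one step of Oppenheim's Trickling-Down Theorem.

\begin{lemma}[\cite{Opp}]\label{lem:trickle}
Let $X$ be a connected pure complex of dimension at least $2$. Suppose that the nontrivial eigenvalues of all vertex links lie in $[-\eta,\varepsilon]$, where $\eta\ge0$ and $0\le\varepsilon<1$. Then those of $X$ lie in $[-\frac{\eta}{1+\eta},\frac{\varepsilon}{1-\varepsilon}]$.
\end{lemma}

\section{Subgroup geometry systems}\label{sec:sgs}

The material of this section is mostly standard; see \cite{KO}. We allow more than $n+1$ types, since Theorem \ref{thm:two} needs this. We write $\tau+i$ for $\tau\cup\{i\}$ and $J-i$ for $J\setminus\{i\}$.

\begin{definition}
Let $G$ be a finite group with subgroups $K_i$, $i\in\Theta$, where $|\Theta|\ge n+1$. The $n$-dimensional \emph{coset complex} $X$ has a vertex of type $i$ for every coset $gK_i$. Its faces are the sets of at most $n+1$ vertices whose cosets have a common element.
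\end{definition}

Put $K_\tau=\bigcap_{i\in\tau}K_i$ and $K_\emptyset=G$. The complex is pure, and $G$ is transitive on the faces of each type $\tau$, with stabilizer $K_\tau$. Intersecting cosets with $K_\tau$ identifies the link of $\{K_i:i\in\tau\}$ with the coset complex of the subgroups $K_{\tau+i}\le K_\tau$, $i\notin\tau$. Hence this link has
\begin{equation}\label{eq:degree}
\sum_{i\notin\tau}[K_\tau:K_{\tau+i}]
\end{equation}
vertices. For $|\tau|\le n-1$ it is connected if and only if the subgroups $K_{\tau+i}$ generate $K_\tau$.

The clique condition is the second axiom of a subgroup geometry system:
\begin{equation}\tag{A2}
\bigcap_{j\in\tau}K_jK_i=K_\tau K_i\qquad\text{whenever } 1\le|\tau|\le n\text{ and } i\notin\tau.
\end{equation}

\begin{lemma}\label{lem:clique}
If (A2) holds, then every clique with at most $n+1$ vertices is a face of $X$.
\end{lemma}
\begin{proof}
By induction and translation we may assume that the clique consists of the vertices $K_j$, $j\in\tau$, and one more vertex $gK_i$. Then $g\in K_jK_i$ for all $j\in\tau$. So $g\in K_\tau K_i$, which means that $gK_i$ meets $K_\tau$.
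\end{proof}

Say that two subgroups of a finite group $K$ are \emph{$\varepsilon$-orthogonal in $K$} if, in every nontrivial irreducible unitary representation of $K$, any vector $\xi$ fixed by the first and any vector $\eta$ fixed by the second satisfy $|\langle\xi,\eta\rangle|\le\varepsilon\|\xi\|\|\eta\|$. This property passes to quotients of $K$.

\begin{lemma}\label{lem:spec}
Let $0<\varepsilon<1/2$. Suppose that the $K_i$ generate $G$, and that $|K_\tau|$ depends only on $|\tau|$ for $1\le|\tau|\le n+1$. Suppose that $K_{\tau+i}$ and $K_{\tau+j}$ are $\varepsilon$-orthogonal in $K_\tau$ whenever $1\le|\tau|\le n-1$ and $i,j\notin\tau$ are distinct. Then $X$ is hyper-regular and is a one-sided $\frac{\varepsilon}{1-\varepsilon}$-HDX. If $|\Theta|\ge n+1/\varepsilon$, then it is a two-sided $\frac{\varepsilon}{1-\varepsilon}$-HDX.
\end{lemma}
\begin{proof}
Hyper-regularity follows from \eqref{eq:degree}. Fix $\tau$ with $1\le|\tau|\le n-1$ and put $\nu=|\Theta|-|\tau|$. A function on the link is a tuple $f=(f_i)_{i\notin\tau}$, where $f_i\in L^2(K_\tau)$ is right $K_{\tau+i}$-invariant. All parts of the link have the same size, so we may use the norm $\|f\|^2=\sum\|f_i\|^2$. The random walk operator $M$ satisfies
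\[
\langle Mf,f\rangle=\frac1{\nu-1}\sum_{i\ne j}\langle f_i,f_j\rangle .
\]
On tuples of constant functions, $M$ has the simple eigenvalue $1$ and the eigenvalue $-1/(\nu-1)$. On the orthogonal complement each $f_i$ has mean zero. Decomposing the right regular representation into irreducibles gives $|\langle f_i,f_j\rangle|\le\varepsilon\|f_i\|\|f_j\|$, and hence $|\langle Mf,f\rangle|\le\varepsilon\|f\|^2$. Finally, $1/(\nu-1)\le1/(|\Theta|-n)$. This handles the links of nonempty faces, and Lemma \ref{lem:trickle} handles $X$ itself.
\end{proof}

Orthogonality will come from the next lemma. Its first part is the familiar estimate for Heisenberg groups; see \cite{EJ,KO}. We write $E_{ab}$ for matrix units.

\begin{lemma}\label{lem:angle}
Let $\psi$ be a nontrivial additive character of $\F_q$, and let $\xi,\eta$ be unit vectors in a finite-dimensional Hilbert space.
\begin{enumerate}
\item Let $\alpha,\beta$ be unitary representations of $(\F_q,+)$ with $\alpha(a)\beta(b)=\psi(ab)\beta(b)\alpha(a)$. If $\xi$ is fixed by $\alpha$ and $\eta$ by $\beta$, then $|\langle\xi,\eta\rangle|\le q^{-1/2}$.
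\item Let the group of upper unitriangular $4\times4$ matrices over $\F_q$ act unitarily, with $1+cE_{14}$ acting as the scalar $\psi(c)$. If $\xi$ is fixed by $1+\F_qE_{23}$, and $\eta$ by both $1+\F_qE_{12}$ and $1+\F_qE_{34}$, then $|\langle\xi,\eta\rangle|\le\sqrt{2/q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The vectors $\beta(b)\xi$ are eigenvectors of $\alpha$ for distinct characters, so they are orthonormal. Each of them has inner product $\langle\xi,\eta\rangle$ with $\eta$. Apply Bessel's inequality.

2. The conjugate of $1+\F_qE_{23}$ by $(1+bE_{12})(1+cE_{34})$ is
\[
N_{b,c}=1+\F_q\,(E_{23}+bE_{13}-cE_{24}-bcE_{14}).
\]
Let $\Pi_{b,c}$ be the projection onto its fixed vectors. By the invariance of $\eta$,
\[
|\langle\xi,\eta\rangle|^2\le\langle\Pi_{0,0}\eta,\eta\rangle=q^{-2}\sum_{b,c}\langle\Pi_{b,c}\eta,\eta\rangle .
\]
All the $N_{b,c}$ lie in the abelian group $1+\mathrm{span}(E_{23},E_{13},E_{24},E_{14})$. A character of this group that occurs in the representation has the form $y\mapsto\psi(a_1y_{23}+a_2y_{13}+a_3y_{24}+y_{14})$. It is trivial on $N_{b,c}$ exactly when $a_1+a_2b-a_3c-bc=0$, which holds for at most $2q$ pairs $(b,c)$. Hence $\|\sum\Pi_{b,c}\|\le2q$.
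\end{proof}

\section{Construction method}\label{sec:method}

Let $I$ be a set of $n+1$ colors. Let $\hG$ be a group with commuting idempotent endomorphisms $\pi_i$, $i\in I$, which we call \emph{retractions}. Let $H_i$ be the image of $\pi_i$, which is also its set of fixed points. Each $H_i$ is invariant under all the retractions, and $H_\tau=\bigcap_{i\in\tau}H_i$ is the image of $\prod_{i\in\tau}\pi_i$.

Let $C$ be a central subgroup of $\hG$ that is invariant under the retractions. We use additive notation inside $C$, and define on it the endomorphisms $\partial_\tau=\prod_{i\in\tau}(1-\pi_i)$.

\begin{definition}
Let $Z=\bigoplus_SZ_S\le C$ be a direct sum of subgroups indexed by subsets $S\subseteq I$, with $Z_S\le H_i$ whenever $i\notin S$. Write $z_S$ for the components of $z\in Z$. We call $Z$ \emph{$t$-separated} if for all $z\in Z$ and all $\tau$ with $1\le|\tau|\le t$,
\[
\partial_\tau z=0\quad\Longrightarrow\quad z_S=0\text{ for every }S\supseteq\tau .
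\]
\end{definition}

Note that $Z$ need not be invariant under the retractions.

\begin{lemma}\label{lem:quotient}
Put $G=\hG/Z$ and $K_i=H_iZ/Z$.
\begin{enumerate}
\item If $Z$ is $2$-separated, then for every nonempty $\tau$,
\[
K_\tau=H_\tau Z/Z\qquad\text{and}\qquad H_\tau\cap Z=\bigoplus_{S\cap\tau=\emptyset}Z_S .
\]
\item If $Z$ is $3$-separated, then (A2) holds. In particular it holds when $Z$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
We first observe that for $c,c'\in C$ and $j\ne k$,
\begin{equation}\label{eq:glue}
H_jc\cap H_kc'\ne\emptyset\quad\Longrightarrow\quad\partial_{\{j,k\}}(c-c')=0 .
\end{equation}
Indeed, $c-c'=hh'$ with $h\in H_j$ and $h'\in H_k$. Therefore $(1-\pi_k)(c-c')=h\,\pi_k(h)^{-1}$, which lies in $H_j$ and so is killed by $1-\pi_j$.

1. The formula for $H_\tau\cap Z$ follows from separation for singletons. Now suppose that $g\in H_jz^j$ with $z^j\in Z$, for every $j\in\tau$. By \eqref{eq:glue} and separation, $z^j_S=z^k_S$ whenever $j,k\in S\cap\tau$. Define $z\in Z$ by $z_S=z^j_S$ if there is some $j\in S\cap\tau$, and $z_S=0$ otherwise. The components of $z^j-z$ vanish on the sets containing $j$, so $z^j-z\in H_j$. Thus $gz^{-1}\in H_j$ for all $j\in\tau$, and $g\in H_\tau Z$. The opposite inclusion is clear.

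2. Suppose that $g\in h_jH_iz^j$ with $h_j\in H_j$ and $z^j\in Z$, for every $j\in\tau$. Then
\[
g':=g\,\pi_i(g)^{-1}=h_j\,\pi_i(h_j)^{-1}\cdot\big((1-\pi_i)z^j\big)\ \in\ H_j\cdot\big((1-\pi_i)z^j\big).
\]
By \eqref{eq:glue}, $\partial_{\{i,j,k\}}(z^j-z^k)=0$ for distinct $j,k\in\tau$. So $z^j_S=z^k_S$ whenever $i,j,k\in S$. Define $z_S=z^j_S$ if $i\in S$ and there is some $j\in S\cap\tau$, and $z_S=0$ otherwise. Each nonzero component of $z^j-z$ lies in $H_i$ or in $H_j$, so $(1-\pi_i)(z^j-z)\in H_j$. Hence $g'\in H_\tau\cdot\big((1-\pi_i)z\big)$, and
\[
g=g'\pi_i(g)\in H_\tau\, z\,\pi_i(z)^{-1}\pi_i(g)\subseteq H_\tau H_iZ .
\]
This proves the nontrivial inclusion in (A2).
\end{proof}

\section{Constructions}\label{sec:constructions}

For a nilpotent algebra $A$, the set $1+A$ is a group. Group commutators are $[g,h]=ghg^{-1}h^{-1}$, and in an algebra $[u,v]=uv-vu$.

\subsection{Short words and cyclic runs}\label{sec:words}

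Let $I=\Z/(n+1)$. Fix $r\in\{4,5\}$, an integer $\ell>n$, and a period $P\in\{1,r+1\}$. Theorem \ref{thm:main} uses $P=1$, and the reader may keep this case in mind. The value $P=r+1$ serves only for the converse in Theorem \ref{thm:lower}.

A \emph{run} is a nonempty word $(a,a+1,\ldots,b)$ in the colors $I$, possibly going around the cycle several times. An \emph{interval} is the set of colors of a run. A nonempty word is \emph{admissible} if
\begin{itemize}
\item it has length at most $r$ and no repeated color, or
\item it is a run of length at most $\ell$.
\end{itemize}
Let $A$ be the $\F_q$-algebra with basis $x_{w,s}$, where $w$ is admissible and $s\in\Z/P$. The product is
\[
x_{w,s}\,x_{w',s'}=\begin{cases}x_{ww',s}&\text{if $ww'$ is admissible and } s'=s+|w|,\\0&\text{otherwise.}\end{cases}
\]
Contiguous subwords of admissible words are admissible, so $A$ is associative. It is nilpotent, and is generated by the \emph{letters} $x_{i,s}$, $i\in I$. The runs alone give the type $\tilde A_n$ variant of the complexes of \cite{KO} that is studied in \cite{GV}. The words without repetitions are as in Milnor's reduced free group \cite{Mil}.

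For $\emptyset\ne T\subsetneq I$, let $A[T]$ be the span of the $x_{w,s}$ for which the set of colors of $w$ is $T$. Such a word has no repeated color. Let $L[T]\subseteq A[T]$ be the span of the Lie brackets of letters in which each color of $T$ appears once. By the Jacobi identity, the left-normed brackets already span $L[T]$.

\begin{claim}\label{cl:dim}
If $|T|=k\le r$, then $\dim L[T]=\gamma_k$, where $\gamma_k=(k-1)!$ for $P=1$, and $\gamma_k=P\cdot k!$ for $P=r+1$. If $|T|>r$, then $\dim L[T]$ is $P$ when $T$ is an interval and $0$ otherwise. For $P=r+1$ we always have $L[T]=A[T]$.
\end{claim}
\begin{proof}
Let $k\le r$ and $P=1$. Then $L[T]$ is the multilinear part of a free Lie algebra. The $(k-1)!$ left-normed brackets that begin with a fixed letter span it. They are independent, because each contains exactly one word beginning with that letter, and these words are distinct.

Let $2\le k\le r$ and $P=r+1$. Write $x_{w,s}=ux$, where $x$ is a letter. Since $k\not\equiv0\pmod P$, we have $xu=0$ and so $x_{w,s}=[u,x]$. By induction $L[T]=A[T]$.

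If $|T|>r$, then an admissible ordering $w$ of $T$ exists only when $T$ is an interval, and it is then unique. In that case $x_{w,s}$ equals the left-normed bracket of its letters.
\end{proof}

Put $U_T=1+L[T]$. For $J\subseteq I$, let $\hG_J$ be the group generated by the $U_{\{j\}}$, $j\in J$, and let $\hG=\hG_I$. Suppose that $u\in L[T]$ and $v\in L[T']$, where $T\cup T'\ne I$. Any product of $u$'s and $v$'s in which one of them occurs twice is zero. Hence $U_T$ is a group isomorphic to the additive group $L[T]$, and
\begin{equation}\label{eq:comm}
[1+u,1+v]=1+[u,v].
\end{equation}
This commutator lies in $U_{T\cup T'}$, and it is trivial if $T\cap T'\ne\emptyset$.

\begin{claim}\label{cl:order}
For $J\subsetneq I$, the group $\hG_J$ contains $U_T$ for all $\emptyset\neq T\subseteq J$, and $|\hG_J|=\prod_{\emptyset\ne T\subseteq J}|U_T|$.
\end{claim}
\begin{proof}
The first statement follows from \eqref{eq:comm} by induction on $|T|$. List the nonempty subsets of $J$ as $T_1,T_2,\ldots$ in order of nondecreasing size. By \eqref{eq:comm} and downward induction on $a$, each product $U_{T_a}U_{T_{a+1}}\cdots$ is a normal subgroup of $\hG_J$. So $\hG_J=U_{T_1}U_{T_2}\cdots$. The factorization is unique: the $A[T_a]$-component of $(1+u_a)(1+u_{a+1})\cdots$ is $u_a$, so the factors can be read off one at a time.
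\end{proof}

Let $\pi_i$ be the endomorphism of $A$ that kills the words containing the color $i$ and fixes the others. These maps induce commuting retractions of $\hG$, with $H_\tau=\hG_{I\setminus\tau}$.

\paragraph*{The relations}
Let $T$ be a set of $r$ colors that is not an interval. No ordering of $T$ is a contiguous subword of a longer admissible word, so $A\cdot A[T]=A[T]\cdot A=0$. Summing over all such $T$ gives a central subgroup
\[
C=1+\bigoplus_TL[T]
\]
of $\hG$, which is invariant under the retractions. We identify $C$ with $\bigoplus_T L[T]$. The map $\partial_\tau$ is then the projection onto the summands with $T\supseteq\tau$. Since $\gamma_r\ge rP$, we can choose, for each such $T$, linearly independent elements
\[
z_{T,a,s}\in L[T]\qquad(a\in T,\ s\in\Z/P).
\]

Call an interval $S$ \emph{long} if $r<|S|\le n$. Let $S$ be long, with first color $a$ and last color $b$. A set $T$ with $\{a,b\}\subseteq T\subseteq S$ and $|T|=r$ is not an interval, because $a$ and $b$ separate the two nonempty sets $S\setminus T$ and $I\setminus S$ on the cycle. So we may define
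\[
\rho_{S,s}=\sum_{\substack{\{a,b\}\subseteq T\subseteq S\\|T|=r}}z_{T,a,s},\qquad Z_S=\mathrm{span}\{\rho_{S,s}:s\in\Z/P\},\qquad Z=\sum_{S\text{ long}}Z_S .
\]
If there are no long intervals, then $Z$ is trivial.

\begin{claim}\label{cl:sep}
The $\rho_{S,s}$ are linearly independent, and $Z$ is $(r-2)$-separated.
\end{claim}
\begin{proof}
The pair $(T,a)$ determines $S$, since $b$ is the element of $T$ that cyclically precedes $a$. So different $\rho_{S,s}$ are sums over disjoint subsets of the independent family $(z_{T,a,s})$. Clearly $Z_S\le H_i$ for $i\notin S$. If $\tau\subseteq S$ and $|\tau|\le r-2$, then some $T$ in the sum for $S$ contains $\tau$, and so $\partial_\tau\rho_{S,s}\ne0$. If $\tau\not\subseteq S$, then $\partial_\tau\rho_{S,s}=0$. The nonzero vectors $\partial_\tau\rho_{S,s}$ are again sums over disjoint subsets, so they are independent.
\end{proof}

Let $G=\hG/Z$ and $K_i=H_iZ/Z$, and let $X^{(\ell)}$ be their coset complex.

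\paragraph*{Explicit degrees}
Let $\tau\ne\emptyset$, $J=I\setminus\tau$ and $m=|J|$. By Lemma \ref{lem:quotient}, $K_\tau\cong\hG_J/\bigoplus_{S\subseteq J}Z_S$. Each long interval $S\subseteq J$ contributes a factor $q^P$ to the order of $\hG_J$, and the same factor to the order of the kernel. These cancel, and Claims \ref{cl:dim} and \ref{cl:order} give
\[
\log_q|K_\tau|=\sum_{k=1}^r\gamma_k\binom mk .
\]
This depends only on $m$. By \eqref{eq:degree}, $X^{(\ell)}$ is hyper-regular, with
\begin{equation}\label{eq:d}
d_{n-m}=m\,q^{e},\qquad e=\sum_{k=1}^r\gamma_k\binom{m-1}{k-1}.
\end{equation}
For $P=1$ we have $e=e_r(m)$. For $P=r+1$ we have $\gamma_k\le r(r+1)(k-1)!$, so $e\le r(r+1)m^{r-1}$.

\paragraph*{Expansion}
We bound the spectrum of every link directly, rather than trickling down from the one-dimensional links. This is why $q$ need not grow with $n$.

\begin{claim}\label{cl:orth}
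For $J\subsetneq I$ and distinct $i,j\in J$, the subgroups $\hG_{J-i}$ and $\hG_{J-j}$ are $q^{-1/2}$-orthogonal in $\hG_J$.
\end{claim}
\begin{proof}
Let $\sigma$ be a nontrivial irreducible representation of $\hG_J$. Choose $T\subseteq J$ of maximal size such that $\sigma$ is nontrivial on $U_T$. By \eqref{eq:comm}, $\sigma(U_T)$ commutes with the images of all the generators. By Schur's lemma, $U_T$ acts through a nontrivial character $\chi$. If $i\notin T$, then $U_T\le\hG_{J-i}$, and this group fixes no nonzero vector. The same holds for $j$. So assume that $i,j\in T$.

The space $L[T]$ is spanned by brackets $[u,v]$ with $u\in L[T']$ and $v\in L[T\setminus T']$, where $i\in T'$ and $j\notin T'$. To see this, consider a bracket $[y,x]$ in which $x$ is a letter. If $x$ has color $i$ or $j$, the bracket has the required form up to sign. Otherwise apply induction to $y$, and use $[[u,v],x]=[[u,x],v]+[u,[v,x]]$.

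Hence for one such pair $u,v$ the character $\psi(c)=\chi(1+c[u,v])$ is nontrivial. We have $1+\F_qu\le\hG_{J-j}$ and $1+\F_qv\le\hG_{J-i}$. By \eqref{eq:comm}, the first part of Lemma \ref{lem:angle} applies to $\alpha(a)=\sigma(1+au)$ and $\beta(b)=\sigma(1+bv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The degrees are given by \eqref{eq:d} and do not depend on $\ell$. The groups $K_\tau$ are the images of the groups $\hG_{I\setminus\tau}$. So Claim \ref{cl:orth} and Lemma \ref{lem:spec}, with $\varepsilon=q^{-1/2}$, show that $X^{(\ell)}$ is a one-sided $1/(\sqrt q-1)$-HDX.

For $k\le\ell$, the element $(1+x_{0,0})(1+x_{1,1})\cdots(1+x_{k-1,k-1})$ of $\hG$ contains a word of length $k$ and no longer word. Hence $|\hG|\ge\ell$. The orders of $Z$ and of the $K_i$ do not depend on $\ell$, so the number of vertices tends to infinity with $\ell$.

For $r=5$, the subgroup $Z$ is $3$-separated. By Lemmas \ref{lem:quotient} and \ref{lem:clique}, $X^{(\ell)}$ is then the clique complex of its $1$-skeleton, which is $(n+1)$-partite and so has no larger cliques. All of this holds for both values of $P$. Taking $P=1$, with $r=5$ and with $r=4$, gives the two parts of the theorem.
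\end{proof}

\subsection{Exterior algebras and two-sided expansion}

By Lemma \ref{lem:spec}, two-sided expansion requires about $1/\lambda$ types. Giving each type its own generator makes the degree exponential in $1/\lambda$. Instead we index the types by hyperplanes in a space of generators of dimension only $n+1$. For this we need arbitrarily large algebras in which every proper subspace of generators generates a subalgebra of bounded dimension. This is in the spirit of Golod's examples \cite{Gol}, but the algebra below is explicit.

Put $N=n+1$ and $W=\F_q^N$, and fix $\ell\ge2n$. Divide the integers into \emph{blocks} $\{aN,\ldots,aN+N-1\}$. For $s\in\Z/2N$ and $1\le k\le\ell$, the blocks cut the sequence $s,s+1,\ldots,s+k-1$ into \emph{pieces}, say of lengths $k_1,\ldots,k_g$. Define
\[
B(s,k)=\Lambda^{k_1}W\otimes\cdots\otimes\Lambda^{k_g}W,\qquad B=\bigoplus_{s,k}B(s,k).
\]
The product of $B(s,k)$ and $B(s',k')$ is zero unless $s'=s+k$ in $\Z/2N$ and $k+k'\le\ell$. In that case it is concatenation, with the two adjacent pieces wedged together if they lie in the same block. This is an associative nilpotent algebra, and every linear map $W\to W$ induces an endomorphism of it. We say that elements of $B(s,k)$ have length $k$ and \emph{go from $s$ to $s+k$}.

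Write $w^{(s)}$ for the copy of $w\in W$ in $B(s,1)$. For a subspace $V\le W$, let $B_V$ be the subalgebra generated by the $w^{(s)}$ with $w\in V$, and let $G_V$ be the group generated by the corresponding elements $1+w^{(s)}$. Given a basis of $V$, the nonzero products of copies of basis vectors, taken up to sign, form a basis of $B_V$. We call them \emph{monomials}.

\begin{claim}\label{cl:ext}
Let $\dim V=m\le n$. Then the monomials of $B_V$ have at most two pieces and length less than $2N$. Moreover $G_V=1+B_V$, and
\[
\dim B_V=b(m):=2(2^m-1)^2+2\sum_{k=1}^m\binom mk(N-k+1)<4^{n+1}.
\]
\end{claim}
\begin{proof}
Since $\Lambda^NV=0$, no piece of a monomial fills a block. This gives the first statement. The two terms of $b(m)$ count the monomials with two pieces and with one piece. Each term is less than $2\cdot4^n$, as $N\le2^n$.

Suppose that a monomial is a product $uv$ of two monomials. The three endpoints of $u$ and $v$ are distinct in $\Z/2N$, so $u^2=v^2=vu=0$. Therefore
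\begin{equation}\label{eq:comm2}
[1+au,1+cv]=1+ac\,uv\qquad(a,c\in\F_q).
\end{equation}
By induction on the length, $G_V$ contains $1+\F_qy$ for every monomial $y$. Let $B_V^{\ge k}$ be the span of the monomials of length at least $k$. By downward induction on $k$, the subgroups $1+\F_qy$ for these monomials generate $1+B_V^{\ge k}$. Take $k=1$.
\end{proof}

Let $\Theta=\F_q$. For $\theta\in\Theta$ let $\varphi_\theta\in W^*$ be the functional with coordinates $(1,\theta,\ldots,\theta^n)$. Any $N$ of these functionals form a basis. Put $G=G_W$ and $K_\theta=G_{\ker\varphi_\theta}$, and let $Y^{(\ell)}$ be their $n$-dimensional coset complex.

\begin{proof}[Proof of Theorem \ref{thm:two}]
\emph{Degrees and cliques.} Let $I\subseteq\Theta$ be any set of $N$ types, and let $(w_i)_{i\in I}$ be the basis of $W$ dual to $(\varphi_i)_{i\in I}$. The projection that kills $w_i$ and fixes the other basis vectors induces a retraction of $G$ onto $K_i$, and these retractions commute. Hence for $\tau\subseteq I$,
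\[
K_\tau=G_V,\qquad V=\mathrm{span}\{w_i:i\in I\setminus\tau\}.
\]
For nonempty $\tau$ this group has order $q^{b(N-|\tau|)}$. So $Y^{(\ell)}$ is hyper-regular, with
\[
d_{n-m}=(q-N+m)\,q^{b(m)-b(m-1)},
\]
and in particular $d_0\le q^{4^{n+1}}$. Lemma \ref{lem:quotient} with trivial $Z$, applied to every choice of $I$, gives (A2). By Lemma \ref{lem:clique}, $Y^{(\ell)}$ is the $n$-skeleton of the clique complex of its $1$-skeleton.

\emph{Size.} Number a basis of $W$ by $\Z/N$. The product $w_0^{(0)}w_1^{(1)}\cdots w_{k-1}^{(k-1)}$ is nonzero for every $k\le\ell$. As in the proof of Theorem \ref{thm:main}, it follows that $|G|\ge\ell$, so the number of vertices tends to infinity.

\emph{Expansion.} The $K_\theta$ generate $G$, since $1+w^{(s)}$ is additive in $w$ and the hyperplanes $\ker\varphi_\theta$ span $W$. Let $1\le|\tau|\le n-1$ and let $i,j\notin\tau$ be distinct. Choose $I\supseteq\tau\cup\{i,j\}$, and use the basis above, so that $K_\tau=1+B_V$. Let $\sigma$ be a nontrivial irreducible representation of $K_\tau$. Choose a monomial $y$ of maximal length $k$ such that $\sigma$ is nontrivial on $1+\F_qy$. Then $\sigma$ is trivial on $1+B_V^{\ge k+1}$, and $1+\F_qy$ is central modulo this subgroup. So $\sigma(1+cy)$ is a scalar $\psi(c)$, with $\psi$ nontrivial.

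If $y$ does not involve $w_i$, then $1+\F_qy\le K_{\tau+i}$, and this group fixes no nonzero vector. The same holds for $w_j$. So assume that $y$ involves both. The vector $w_i$ occurs at most once in each piece, and reordering a piece changes only the sign. If there are two pieces, move each occurrence of $w_i$ next to the boundary between them. In either case we obtain
\[
y=u\,z\,u',
\]
where $z$ is a product of one or two copies of $w_i$, and $u,u'$ are monomials that do not involve $w_i$. One of $u,u'$ may be absent, but not both. The subgroup $1+\F_qz$ lies in $K_{\tau+j}$, while $1+\F_qu$ and $1+\F_qu'$ lie in $K_{\tau+i}$.

If $u$ or $u'$ is absent, apply \eqref{eq:comm2} and the first part of Lemma \ref{lem:angle}. Otherwise the four endpoints of $u,z,u'$ are distinct in $\Z/2N$. So
\[
E_{12}\mapsto u,\qquad E_{23}\mapsto z,\qquad E_{34}\mapsto u'
\]
extends to a homomorphism from the algebra of strictly upper triangular matrices, with $E_{14}\mapsto y$, and the second part of Lemma \ref{lem:angle} applies. Thus $K_{\tau+i}$ and $K_{\tau+j}$ are $\varepsilon$-orthogonal in $K_\tau$ for $\varepsilon=\sqrt{2/q}<1/2$. Since $q-n\ge q/2\ge1/\varepsilon$, Lemma \ref{lem:spec} completes the proof.
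\end{proof}

\begin{example}
For $n=2$ we get $\big((q-1)q^{26},(q-2)q^8\big)$-regular graphs. The graphs and the neighborhoods of their vertices are two-sided $O(q^{-1/2})$-expanders.
\end{example}

\begin{remark}
When $n$ is large compared with $1/\lambda$, it is better to apply Lemma \ref{lem:spec} to the $n$-skeleton of the complex of Theorem \ref{thm:main} of dimension $n+\lceil\sqrt q\rceil$. This gives two-sided $\lambda$-expanding HRG of degree $\exp\big(O((n+1/\lambda)^4\log(2/\lambda))\big)$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{Algebra systems}

\begin{definition}
An \emph{algebra system} over $\F_q$ consists of nilpotent subalgebras $A_i$, $i\in I$, of a finite-dimensional associative $\F_q$-algebra, where $|I|=n+1$. Its coset complex is that of the groups $K_i=1+A_i$ in the group $G$ that they generate. Put $A_\tau=\bigcap_{i\in\tau}A_i$. The system satisfies (L) if
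\begin{equation}\tag{L}
\bigcap_{j\in\tau}(A_j+A_i)=A_\tau+A_i\qquad\text{whenever }\tau\ne\emptyset\text{ and }i\notin\tau .
\end{equation}
\end{definition}

Condition (L) is (A2) for the additive groups. It holds whenever the $A_i$ are spanned by subsets of one basis, as they are for the elementary matrix groups over $\F_q[t]/\langle t^s\rangle$ in \cite{KO} and for their products in \cite{FI}.

Fix a system satisfying the hypotheses of Theorem \ref{thm:lower}. For $J\subsetneq I$ put $D_J=A_{I\setminus J}$, and write $D_j$ for $D_{\{j\}}$. Let $D_I$ be the algebra generated by all the $A_i$. We need two preliminary observations.

First, \emph{for nonempty $J$, the algebra $D_J$ is generated by the $D_j$, $j\in J$}. Indeed, for $J\ne I$, connectivity of the links shows by induction that the group $1+D_J$ is generated by the groups $1+D_j$. These lie in the group $1+D'$, where $D'\subseteq D_J$ is the algebra generated by the $D_j$. So $D'=D_J$. The case $J=I$ follows.

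Second, \emph{for $|J|=m\le n$, the dimension of $D_J$ is a number $f(m)$ depending only on $m$}. This follows by induction on $m$ from \eqref{eq:degree}, which reads $d_{n-m}=\sum_{j\in J}|D_J|/|D_{J-j}|$. Consequently
\[
d_{n-m}=m\,q^{f(m)-f(m-1)},\qquad\Delta=q^{f(n)-f(0)}.
\]

\begin{claim}\label{cl:essential}
For every $2\le m\le n$ there is a set $J$ of size $m$ with $D_J\ne\sum_{j\in J}D_{J-j}$.
\end{claim}
\begin{proof}
Otherwise the space $F=\sum_{|J|=m-1}D_J$ contains $D_J$ for all $|J|=m$. It then contains every $D_j$ and satisfies $D_jF\subseteq F$. So $D_I=F\subseteq\sum_iA_i$. All the $A_i$ contain $D_\emptyset$, and hence $\dim D_I-f(0)\le(n+1)(f(n)-f(0))$. Since $G\subseteq1+D_I$, the number of top faces is $|G|/q^{f(0)}\le\Delta^{n+1}$, contrary to the hypothesis.
\end{proof}

The next claim says that such a set $J$ is at least as irregular as an interval in type $A$. The proof is a leading-word argument.

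\begin{claim}\label{cl:codim}
Let $J$ be as in Claim \ref{cl:essential}, and let $2\le t\le m$. There is a set $\tau\subseteq J$ of size $t$ such that $\sum_{i\in\tau}D_{J-i}$ has codimension at least $\lfloor(m-t+2)^2/4\rfloor$ in $D_J$.
\end{claim}
\begin{proof}
Let $\varphi\ne0$ be a linear functional on $D_J$ that vanishes on every $D_{J-j}$. Choose a basis of $D_j$ for each $j\in J$, and regard its elements as letters of color $j$. Order the disjoint union of these bases. Order nonempty words first by length and then lexicographically. The values of the words span $D_J$, and by nilpotency only finitely many are nonzero. So every nonzero functional on $D_J$ has a \emph{leading word}, the largest word on which it does not vanish. Functionals with distinct leading words are linearly independent.

Let $w$ be the leading word of $\varphi$. It contains all $m$ colors. Write $m-t=k_1+k_2$ with $|k_1-k_2|\le1$. For $0\le a\le k_1$, let $u_a$ be the longest prefix of $w$ with exactly $a$ colors. For $0\le b\le k_2$, let $u'_b$ be the longest suffix with exactly $b$ colors. There is a set $\tau$ of $t$ colors that occur in none of these prefixes and suffixes. Since these colors do occur in $w$, we have $w=u_av_{a,b}u'_b$ with $v_{a,b}$ nonempty.

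Consider the functionals $\varphi_{a,b}(y)=\varphi(u_a\,y\,u'_b)$. If $i\in\tau$ and $y\in D_{J-i}$, then $u_ayu'_b\in D_{J-i}$, so $\varphi_{a,b}(y)=0$. The leading word of $\varphi_{a,b}$ is $v_{a,b}$, because the order is compatible with concatenation. The first color of $v_{a,b}$ is the $(a+1)$-st color to appear in $w$ from the left, and its last color is the $(b+1)$-st to appear from the right. So the words $v_{a,b}$ are distinct. We have found $(k_1+1)(k_2+1)=\lfloor(m-t+2)^2/4\rfloor$ independent functionals that vanish on $\sum_{i\in\tau}D_{J-i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\mu(m)=f(m)-2f(m-1)+f(m-2)$. Since $D_{J-i}\cap D_{J-j}=D_{J-i-j}$, the codimension in Claim \ref{cl:codim} for $t=2$ equals $\mu(m)$. Thus $\mu(m)\ge\lfloor m^2/4\rfloor$. For $m\ge2$ we have
\begin{equation}\label{eq:sum}
\sum_{k=2}^m\Big\lfloor\frac{k^2}4\Big\rfloor\ge\sum_{k=1}^m\frac{k^2-1}4=\frac{2m^3+3m^2-5m}{24}\ge\frac{m^3}{12}.
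\end{equation}
As $f(m)-f(m-1)\ge\sum_{k=2}^m\mu(k)$, the first bound follows.

Now assume (L). We claim that for $J\subsetneq I$ and distinct $i,j,k\in J$,
\[
D_{J-i}\cap(D_{J-j}+D_{J-k})=D_{J-i-j}+D_{J-i-k}.
\]
Let $y=y_j+y_k$ with $y\in D_{J-i}$, $y_j\in D_{J-j}$ and $y_k\in D_{J-k}$. Then $y_j$ lies in $D_{J-j}$ and in $A_k+A_i$. By (L) for the set $(I\setminus J)\cup\{j,k\}$, we can write $y_j=y'+y''$ with $y'\in D_{J-j-k}$ and $y''\in A_i$. Then $y''\in D_{J-i-j}$, and $y-y''=y_k+y'\in D_{J-i-k}$. This proves the claim.

By inclusion and exclusion, the codimension in Claim \ref{cl:codim} for $t=3$ is therefore
\[
f(m)-3f(m-1)+3f(m-2)-f(m-3)=\mu(m)-\mu(m-1).
\]
So $\mu(m)-\mu(m-1)\ge\lfloor(m-1)^2/4\rfloor$ for $m\ge3$. Together with $\mu(2)\ge1$ and \eqref{eq:sum}, this gives $\mu(m)\ge(m-1)^3/12$ for all $m\ge2$. Summing once more, $f(m)-f(m-1)\ge(m-1)^4/48$.

For the converse, take $P=r+1$ in Section \ref{sec:words}. By Claims \ref{cl:dim} and \ref{cl:order}, $H_i=1+\pi_i(A)$. The span $R$ of the $\rho_{S,s}$ is an ideal of $A$, and $Z=1+R$. So $X^{(\ell)}$ is the coset complex of the algebra system $A_i=(\pi_i(A)+R)/R$ in $A/R$. Its expansion and growth, and the clique property for $r=5$, were established in the proof of Theorem \ref{thm:main}. The exponent in \eqref{eq:d} is at most $20m^3$ for $r=4$, and at most $30m^4$ for $r=5$. For $r=5$, condition (L) is Lemma \ref{lem:quotient} applied to the additive group of $A$ and its $3$-separated subgroup $R$.
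\end{proof}

\subsection{The last degree}

The following bound needs no algebraic hypothesis. It is a standard spectral computation; compare \cite[Section 9.2]{DH}. It shows that for fixed $n$ and $q\to\infty$, the value $d_{n-1}=q$ in Theorem \ref{thm:main} is optimal up to a factor $1+o(1)$.

\begin{proposition}\label{prop:last}
Let $\lambda>0$, and let $X$ be an $(n+1)$-partite, $(d_0,\ldots,d_{n-1})$-regular one-sided $\lambda$-HDX on $v$ vertices. Then $d_{n-1}\ge(1-2n\lambda-2d_0/v)\,\lambda^{-2}$.
\end{proposition}
\begin{proof}
Put $d_{-1}=v$ and $p_k=d_k/d_{k-1}$. The link of a face with $k$ vertices is a $d_k$-regular graph on $d_{k-1}$ vertices. For $k\le n-2$, the neighborhood of a vertex in this graph contains a $p_k$ fraction of the vertices, and it spans a subgraph of minimum degree at least $d_{k+1}$. The Rayleigh quotient of its indicator function is thus at least $p_{k+1}$, and by expansion it is at most $p_k+\lambda$. Hence $p_{n-1}\le d_0/v+n\lambda$.

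A one-dimensional link is bipartite, so all its eigenvalues other than one copy each of $1$ and $-1$ lie in $[-\lambda,\lambda]$. The trace of the square of its random walk operator gives $d_{n-2}/d_{n-1}\le2+d_{n-2}\lambda^2$. That is, $d_{n-1}\lambda^2\ge1-2p_{n-1}$.
\end{proof}

\section{Further questions}
\begin{enumerate}
\item Does every infinite family of hyper-regular $\lambda$-HDX with $\lambda$ small satisfy $d_0\ge\lambda^{-\Omega(n^3)}$? Our proof uses the linear structure of the stabilizers, and we could not extend it even to general coset complexes.
\item Can a hyper-regular \emph{graph} with expanding links have $\log d_0=O_\lambda(n^3)$? An algebra system achieving this would have to satisfy (A2) and violate (L).
\item Are there two-sided $\lambda$-HDX of degree $\lambda^{-\mathrm{poly}(n)}$? Theorem \ref{thm:two} has the right dependence on $\lambda$, and the remark following its proof has a polynomial dependence of $\log d_0$ on $n$. We do not know how to obtain both at once.
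\end{enumerate}

\end{document}
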